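\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\size}[1]{\left|{#1}\right|}
\newcommand{\bd}[1]{\partial(#1)}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip\noindent}
\newcommand{\caseend}{\hfill$\blacktriangle$\par}

\title{\textbf{The integrality gap of\\half-integer square points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The four-thirds conjecture asserts that the subtour relaxation of
  the metric travelling salesman problem has integrality gap $4/3$.
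  Boyd and Seb\H{o} showed that on half-integer square points, the gap
  lies between $4/3$ and $10/7$. We prove that it equals $4/3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A closed walk through all the vertices of a graph may be forced to
repeat many edges. For instance, join two disjoint triangles by three
long disjoint paths. Any such walk repeats nearly all of one of the
paths. If we choose this path at random, then each edge of the paths
is used $4/3$ times on average. Edge-cuts alone do not detect the
difficulty: if we assign $1$ to the edges of the paths and $1/2$ to
those of the triangles, then every cut receives at least $2$, as it
would from a Hamilton cycle.

In general, a \emph{subtour point} is a function $x$ from the edges of
a complete graph to $[0,1]$ which sums to exactly $2$ at each vertex
and to at least $2$ on each edge-cut. It is \emph{half-integer} if all
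its values are $0$, $1/2$ or $1$. A \emph{tour} of a graph is a
multiset of edges, each taken at most twice, that forms a connected
spanning multigraph with all degrees even. If the edges of a complete
graph have metric costs, then any tour can be shortcut to a Hamilton
cycle of no greater cost. The \emph{integrality gap} is the supremum,
over all such costs, of the ratio between the cost of a cheapest tour
and that of a cheapest subtour point.

Bounds on the gap can be phrased in terms of probability, by the
following standard consequence of the separation theorem.

\begin{lemma}\label{l:dual}
  Let $Y\subseteq\mathbb{R}^m$ be non-empty, compact and convex, and
  let $z\in\mathbb{R}^m$. Then the following are equivalent:
  \begin{enumerate}[\quad(i)]
  \item for each $w\geq 0$, some $y\in Y$ satisfies $w\cdot y\leq w\cdot z$,
  \item some $y\in Y$ satisfies $y\leq z$ in every coordinate.
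  \end{enumerate}
\end{lemma}

When $Y$ is the convex hull of the tours, $y$ records the expected
multiplicities of the edges in a random tour. In these terms, the
well-known \emph{four-thirds conjecture} reads as follows:

\begin{conjecture}\label{conj:43}
  For every subtour point $x$, there is a random tour in which each
  edge $e$ has expected multiplicity at most $4x_e/3$.
\end{conjecture}

Wolsey~\cite{Wol} proved this with $3/2$ in place of $4/3$, and
Karlin, Klein and Oveis Gharan~\cite{KKO} lowered the constant by
about $10^{-36}$. Schalekamp, Williamson and van Zuylen~\cite{SWZ}
conjectured that half-integer points are the worst case. For these
points, Klein and Taziki~\cite{KT} obtained the ratio $1.49776$. The
ratio $4/3$ is known for half-integer points whose $1/2$-edges form
disjoint triangles (Boyd and Carr~\cite{BC}) and for half-integer
cycle cut instances (Jin, Klein and Williamson~\cite{JKW}).

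Boyd and Carr~\cite{BC} also showed that it would suffice to prove
Conjecture~\ref{conj:43} for points whose fractional edges form
vertex-disjoint 4-cycles. The half-integer points with this property
are called \emph{square points}; they need not be cycle cut instances.
Boyd and Seb\H{o}~\cite{BS} proved the bound $10/7$ for square points,
and constructed square points for which the ratio tends to $4/3$. (See
\cite{HN} for a survey of these classes.) We close the gap between the
two bounds, even if the 4-cycles are allowed to share vertices:

\begin{theorem}\label{t:main}
  Let $x$ be a half-integer subtour point whose edges of value $1/2$
  can be partitioned into 4-cycles. Then there is a random tour in
  which each edge $e$ has expected multiplicity at most $4x_e/3$.
\end{theorem}

Thus, the integrality gap on square points is exactly $4/3$. We do not
settle Conjecture~\ref{conj:43} for arbitrary half-integer points.

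Our approach resembles the one used by Ferguson, Kaiser and
Kr\'{a}l'~\cite{FKK} for fractional colourings. They split a cubic
graph into a 2-factor and a perfect matching, make one end of each
matching edge `active', build a random object along the cycles, and
offset local deficits by local surpluses. Here, too, each matching
edge will have at most one active end. Since we need exact
probabilities, the active vertices come from a colouring rather than
from independent coin flips. We borrow from the literature on
tours. The random even subgraph of Section~\ref{sec:algorithm} and the
count in Lemma~\ref{l:count} are versions of the method of M\"{o}mke
and Svensson~\cite{MS}, and the use of a distinguished edge to handle
2-edge-cuts follows Boyd and Legault~\cite{BL}.

We conclude this section with some terminology. Graphs may have
parallel edges. For a set $X$ of vertices, $\bd X$ is the set of edges
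with exactly one end in $X$; it is a \emph{cut} if $X$ is non-empty
and proper. A \emph{square graph} is a cubic graph $G$ together with a
2-factor $F$ whose components are 4-cycles, called \emph{squares}. The
edges of the complementary perfect matching $M$ are \emph{links}, and
the vertices of a square are its \emph{corners}. We regard $F$ and $M$
as edge sets and put
\begin{equation*}
  \val(X)=\size{\bd X\cap M}+\tfrac12\size{\bd X\cap F}.
\end{equation*}
The square graph is \emph{feasible} if $\val(X)\geq2$ for every cut
$\bd X$. We will often use the facts that $\size{\bd X\cap F}$ is even
and that $\size{\bd X\cap M}$ has the same parity as $\size X$.

\section{Rails and necklaces}
\label{sec:necklaces}

A \emph{ring cut} of a square graph is a cut consisting of two
opposite edges of one square and two opposite edges of another. A
feasible square graph is \emph{reduced} if it has at least three
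squares, no cut consists of two links, and every square contains an
edge of some ring cut. The parity facts above imply:

\begin{observation}\label{o:four}
  Let $G$ be a feasible square graph with at least two squares and no
  cut consisting of two links. If a non-empty proper subset $X$ of
  $V(G)$ is a union of squares, then $\bd X$ consists of at least four
  links. In particular, no link has both ends on one square.
\end{observation}

Until Section~\ref{sec:general}, $G$ is a fixed reduced square graph.

\begin{lemma}\label{l:cuts}
  Suppose that $\bd X$ consists of four edges of $F$. Then $\bd X$ is
  a ring cut, or one of $X$ and $V(G)-X$ consists of the two ends of a
  link.
\end{lemma}
\begin{proof}
  If all four edges lie on one square $Q$, then $X$ contains two
  opposite corners of $Q$ and $\bd{X-V(Q)}$ consists of two links,
  which is impossible. Hence two squares contribute two edges each. As
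  $\size X$ is even, either $X$ contains two adjacent corners of each
  of them, and $\bd X$ is a ring cut, or each of them has a corner
  separated from its other three corners. In the latter case, move
  these two corners to the opposite sides of the cut. If their links
  are distinct, we obtain a cut consisting of two links. So they are
  the ends of one link, and no edge joins the two new sides. One of
  the new sides is therefore empty.
\end{proof}

\begin{lemma}\label{l:unique}
  In each square, only one pair of opposite edges occurs in ring cuts.
\end{lemma}
\begin{proof}
  Suppose that ring cuts $\bd X$ and $\bd Y$ use different pairs of a
  square $Q$. The two cuts divide $V(G)$ into four sets, each
  containing one corner of $Q$. No link leaves any of these sets, so
  each has even size and meets another square in an odd number of
  vertices. Such a square must be met by both cuts, in different
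  pairs. Thus both cuts have the same second square $Q'$, and $Q'$ has
  one corner in each set. Deleting the corners of $Q$ and $Q'$ from
  any of the four sets leaves a union of squares with at most two
  outgoing links, which is empty by Observation~\ref{o:four}. Then $G$
  has only two squares, a contradiction.
\end{proof}

The two edges of a square that occur in ring cuts are its
\emph{rails}, and the other two are its \emph{rungs}. Note that the
links and the rungs form a 2-factor of $G$.

Let $C$ be the graph obtained by contracting all rungs and replacing
the two rails of each square by a single edge. By feasibility, $C$ is
2-edge-connected. The links form a 2-factor of $C$, so each cut of $C$
contains an even number of links. Hence the 2-edge-cuts of $C$
correspond precisely to the ring cuts of $G$.

We recall the standard structure of 2-edge-cuts in a 2-edge-connected
graph. The relation `being equal or forming a cut' is an equivalence
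on the edges. Deleting a class of size $k\geq2$ leaves $k$ components,
each 2-edge-connected, which the class joins in a cyclic fashion.
Every other class lies within one of these components.

Accordingly, the squares of $G$ fall into classes of size at least
two, which we call \emph{necklaces}. Deleting the rails of a necklace
leaves components whose vertex sets are its \emph{segments}. The
squares and segments of the necklace alternate in a cyclic order. The
segment between two consecutive squares consists of one rung of each
of them and of whole squares from other necklaces. The rails of any
two squares of a necklace form a ring cut, whose two sides are the
\emph{intervals} between these squares. All ring cuts arise in this
way.

Let $X$ be a segment of some necklace, and let $N$ be a necklace
contained in $X$. The set $V(G)-X$ induces a connected graph, so it
lies in one segment of $N$, called \emph{outer}. This segment also
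contains the two squares bounding $X$. The other segments of $N$ are
\emph{inner}, and they are proper subsets of $X$. The \emph{cluster}
of $N$ is the union of its squares and its inner segments.

\begin{observation}\label{o:clusters}
  The clusters of any two necklaces contained in $X$ are nested or
  disjoint.
\end{observation}
\begin{proof}
  If one necklace lies in an inner segment of the other, then so does
  its cluster. Otherwise, each lies in the outer segment of the other.
  The cluster of the first is then connected and avoids the squares of
  the second, so it lies in the outer segment of the second and is
  disjoint from its cluster.
\end{proof}

\section{An algorithm}
\label{sec:algorithm}

Let $r$ be a link of a square graph. A random tour is
\emph{$r$-balanced} if:
\begin{enumerate}[\quad(B1)]
\item each link has multiplicity $1$ with probability $2/3$; otherwise
  its multiplicity is $2$, except that the multiplicity of $r$ is $0$,
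\item each edge of $F$ has expected multiplicity at most $2/3$.
\end{enumerate}
Sections~\ref{sec:algorithm}--\ref{sec:augmentation} are devoted to
the following statement.

\begin{proposition}\label{p:reduced}
  For each link $r$, the reduced square graph $G$ has an $r$-balanced
  random tour.
\end{proposition}

The vectors of expected multiplicities on $F$ of the random tours
satisfying (B1) form a compact convex set. By Lemma~\ref{l:dual}, we
may therefore fix non-negative weights $w$ on $F$ and look for a
random tour satisfying (B1) whose edges in $F$ have expected total
weight at most $\frac23w(F)$.

For $\lambda\geq0$, let $\PP_\lambda$ be the partition of $V(G)$ given
by the components of the spanning subgraph with edge set
\begin{equation*}
  L_\lambda=(M-r)\cup\{e\in F: w(e)\leq\lambda\}.
\end{equation*}
\emph{Mark} a pair of squares in a necklace if one of the two
intervals between them belongs to some $\PP_\lambda$. View the squares
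of a necklace as the vertices of a convex polygon. Any two sets
occurring in the partitions are nested or disjoint, so no two marked
pairs cross. We mark further pairs until the marked pairs are the
sides and diagonals of a triangulation of each polygon. In a necklace
of size two, we mark the only pair. In particular, consecutive squares
always form a marked pair.

Consider a spanning subgraph $B$ of $G$ obtained by deleting, from
each square, either one rail or both rungs. A square is \emph{open} if
it loses its rungs. A vertex is \emph{active} if its degree in $B$ is
three. We call $B$ \emph{admissible} if:
\begin{enumerate}[\quad({A}1)]
\item each link has at most one active end,
\item no marked pair consists of two open squares.
\end{enumerate}
The next two statements are proved in Sections~\ref{sec:colouring}
and~\ref{sec:connectivity}, respectively.

\begin{proposition}\label{p:exists}
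  There is a random admissible subgraph which contains each edge of
  $F$ with probability $2/3$.
\end{proposition}

\begin{proposition}\label{p:2ec}
  Every admissible subgraph is 2-edge-connected.
\end{proposition}

The algorithm has three phases. In \textbf{Phase 1}, we choose $B$ as
in Proposition~\ref{p:exists}.

In \textbf{Phase 2}, we choose a random set $Z\subseteq E(B)$ with all
degrees even, containing each edge of $B$ with probability $2/3$. If
$B$ is a cycle, we take all of it or nothing. Otherwise, suppressing
the vertices of degree two yields a bridgeless cubic graph. By
Edmonds' theorem~\cite{Edm}, every such graph has a random perfect
matching containing each edge with probability $1/3$, and we let $Z$
correspond to its complement.

\begin{observation}\label{o:three}
  If a cut of $B$ has three edges, then $Z$ contains exactly two of
  them with probability one.
\end{observation}

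Indeed, this number is $0$ or $2$, and its expectation is $2$.

In \textb{Phase 3}, we choose a set $W\subseteq F-Z$ of minimum
weight such that $(Z\cup M\cup W)-r$ is a connected spanning subgraph.
It exists because $G-r$ is connected. The output consists of one copy
of each edge of $Z$, and two copies of each edge of $W$ and of each
link outside $Z\cup\{r\}$.

The output is a tour satisfying (B1). Each edge of $F$ lies in $Z$
with probability $4/9$, so the expected weight of the output is
$\frac49w(F)+2\,\EE\,w(W)$. To prove Proposition~\ref{p:reduced}, it
remains to show in Section~\ref{sec:augmentation} that
\begin{equation}\label{eq:goal}
  \EE\,w(W)\leq w(F)/9.
\end{equation}

\section{Colouring the squares}
\label{sec:colouring}

To \emph{colour} a square is to assign the three elements of
$\mathbb Z_3$ bijectively to its two rails and to a formal third
object, its \emph{centre}. Each corner receives the colour of its
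rail. A colouring of squares is \emph{proper} if the ends of each link
have different colours, and so do the centres of each marked pair.

Suppose that all squares are properly coloured, and let
$i\in\mathbb Z_3$. Define $B_i$ by opening the squares with centre
colour $i$ and deleting, in every other square, the rail not coloured
$i$. The active vertices of $B_i$ are those of colour $i$, so $B_i$ is
admissible. Each edge of $F$ is missing from exactly one $B_i$. Thus a
proper colouring yields Proposition~\ref{p:exists}.

Let $\tau$ be a bijection between the rails of squares $Q$ and $Q'$.
A colouring of $Q$ and $Q'$ is \emph{$\tau$-compatible} if the centres
have different colours and so do the corresponding rails.

\begin{lemma}\label{l:ports}
  Fix $\tau$ and one rung in each of $Q$ and $Q'$, and call the four
  ends of these rungs \emph{ports}.
  \begin{enumerate}[\quad(i)]
  \item If one colour is forbidden at each port, and these four
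    colours are not all equal, then some $\tau$-compatible colouring
    avoids them.
  \item For each port and each colour $c$, some $\tau$-compatible
    colouring uses $c$ at this port and at no other port.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Order the rails of $Q$, and order those of $Q'$ according to $\tau$.
  For $\sigma\in\{1,-1\}$ and distinct $p,p'\in\mathbb Z_3$, give $Q$
  the centre colour $p$ and the rail colours $(p+\sigma,p-\sigma)$,
  and colour $Q'$ likewise using $p'$. This is $\tau$-compatible.

  (i) Let the forbidden colours be $(f,g)$ on $Q$ and $(f',g')$ on
  $Q'$. We need $p\notin\{f-\sigma,g+\sigma\}$ and
  $p'\notin\{f'-\sigma,g'+\sigma\}$. If $f\neq g$, take $\sigma=g-f$.
  Then $f-\sigma=g+\sigma$, so there are two choices for $p$ and at
  least one for $p'$, and we can have $p\neq p'$. The case $f'\neq g'$
  is symmetric. Otherwise $f=g\neq f'=g'$, and we take $p=f$ and
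  $p'=f'$.

  (ii) By symmetry, let the port be on the first rail of $Q$. Take
  $\sigma=1$, $p=c-1$ and $p'=c$.
\end{proof}

\begin{lemma}\label{l:extend}
  Let $\{Q,Q'\}$ be a marked pair and $Y$ an interval between $Q$ and
  $Q'$. There is a bijection $\tau$ such that every $\tau$-compatible
  colouring of $Q$ and $Q'$ extends to the squares meeting $Y$, and
  the extension is proper on the links inside $Y$ and on the marked
  pairs of these squares. If $Y$ is a segment with more than four
  vertices, then any $\tau$ has this property.
\end{lemma}
\begin{proof}
  We use induction on $\size Y$. The end of each case is marked by
  $\blacktriangle$.

  \case{1}{$Y$ is not a segment.}%
  The triangulation provides a square $Q''$ of the same necklace,
  inside $Y$, which forms a marked pair with each of $Q$ and $Q'$. It
  divides $Y$ into two smaller intervals. Let $\tau$ be the
  composition of the bijections for these intervals. A
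  $\tau$-compatible colouring of $Q$ and $Q'$ forms two rows of a
  Latin square of order three, with columns indexed by the two rails
  and the centre. Colour $Q''$ by the third row, and extend the
  colouring to both intervals by induction. Since marked pairs do not
  cross, all of them are taken care of.\caseend

  \case{2}{$Y$ is a segment with four vertices.}%
  By Observation~\ref{o:four}, two links join the corners of $Q$ in
  $Y$ to those of $Q'$. Let $\tau$ pair up the rails joined by these
  links.\caseend

  \case{3}{$Y$ is a segment with more than four vertices.}%
  Colour $Q$ and $Q'$ in any way with distinct centre colours. By
  Observation~\ref{o:clusters}, the maximal clusters in $Y$ partition
  the squares contained in $Y$. From now on, `cluster' means a maximal
  one.

  Consider a cluster, and let $R$ and $R'$ be the squares of its
  necklace bounding the outer segment. They form a marked pair. Call
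  their four corners in the outer segment the \emph{ports} of the
  cluster. The rest of the cluster is an interval between $R$ and $R'$
  smaller than $Y$. By induction, there is a bijection such that any
  compatible colouring of $R$ and $R'$ extends to the cluster. It is
  therefore enough to choose such a colouring for each cluster so that
  the links at the ports have differently coloured ends.

  By Observation~\ref{o:four}, at least four links leave any non-empty
  union of clusters. In particular, no link joins two ports of one
  cluster. Form a graph $J$ whose vertices are the clusters and whose
  edges are the links between them. Each component of $J$ sends at
  least four links to $Q$ and $Q'$, which have only four corners in
  $Y$. Hence $J$ is connected, and these four corners are all linked
  to ports.

  Choose a cluster $K_0$, and order the other clusters so that each
  has a neighbour in $J$ which comes later or equals $K_0$. Colour
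  them in this order. At its turn, each cluster has a port with no
  restriction, so Lemma~\ref{l:ports}(i) applies. Only $K_0$ remains
  uncoloured.

  Suppose that the required colouring does not exist. By
  Lemma~\ref{l:ports}(i), whenever all clusters but one are coloured
  without conflict, the four links leaving the last cluster lead to
  vertices of a single colour. Let this colour be $c$ for $K_0$. We
  now move the uncoloured cluster around.

  Assume that $K_i$ is the only uncoloured cluster and that its four
  links lead to vertices of colour $c$. The ends of a rung have
  different colours, so at most two of these links lead to $Q$ or
  $Q'$. We can thus choose a link $e_i$ from $K_i$ to another cluster
  $K_{i+1}$, with $e_i\neq e_{i-1}$ if $i>0$. Using
  Lemma~\ref{l:ports}(ii), colour $K_i$ so that the end of $e_i$ is
  its only port of colour $c$, and uncolour $K_{i+1}$. No conflict
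  remains. The four links of $K_{i+1}$ must lead to vertices of a
  single colour, and $e_i$ shows that this colour is $c$.

  The process never stops, so there is a first $i$ such that
  $K_{i+1}=K_j$ for some $j<i$. When $e_i$ is chosen, its end in $K_j$
  has colour $c$. But the only port of $K_j$ with this colour is the
  end of $e_j$. Hence $e_i=e_j$, which gives $K_{j+1}=K_i$, so $j=i-1$
  and $e_i=e_{i-1}$. This is a contradiction.\caseend
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exists}]
  Fix a necklace. Suppose first that it has a segment $X$ with more
  than four vertices, between squares $Q$ and $Q'$. Let $\tau$ be the
  bijection given by Lemma~\ref{l:extend} for the interval $V(G)-X$.
  Any $\tau$-compatible colouring of $Q$ and $Q'$ extends to both
  intervals, and we obtain a proper colouring of all squares.

  Otherwise, the necklace contains all the squares of $G$, of which
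  there are at least three, and consecutive squares are joined by two
  links. Take a proper 3-colouring of the triangulated polygon. All
  three colours occur. Open the squares of a uniformly random colour
  class, so that (A2) holds. The remaining squares form runs of
  consecutive squares. Within a run, the rails and links form two
  disjoint paths. Delete one rail from each square of the run,
  alternating between the two paths and choosing the first path by a
  fair coin. Then (A1) holds, and each edge of $F$ is deleted with
  probability $1/3$.
\end{proof}

\section{Analysis: connectivity}
\label{sec:connectivity}

\begin{proof}[Proof of Proposition~\ref{p:2ec}]
  Let $B$ be admissible and let $\bd S$ be a cut of $G$. Call a square
  \emph{broken} if it is open and $\bd S$ meets it exactly in its
  rungs. If $\bd S$ meets a square which is not broken, then it
  contains an edge of $B$ on this square. If it contains all four
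  edges of a square, then at least two of them are in $B$. All links
  are in $B$, and $\val(S)\geq2$. Hence, if no square is broken,
  $\bd S$ contains at least two edges of $B$.

  It remains to deal with a broken square $Q$. Its rungs lie in two
  disjoint segments of its necklace, so the following claim completes
  the proof: \emph{if $Q$ is broken and $X$ is a segment of its
    necklace containing a rung of $Q$, then some edge of $B$ in
    $\bd S$ has both ends in $X$.}

  We prove the claim by induction on $\size X$. The rung of $Q$ in $X$
  lies on a cycle of links and rungs, and this cycle is contained in
  $X$. It has a second edge $e$ in $\bd S$. We may assume that $e$ is
  not in $B$, so it is a rung of an open square $R\neq Q$. By (A2),
  the other square bounding $X$ is not open. Thus $R$ is contained in
  $X$. If $R$ is not broken, then it contains the required edge. If it
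  is broken, then one of its rungs lies in an inner segment of its
  necklace. This segment is a proper subset of $X$, and the induction
  hypothesis applies to it.
\end{proof}

\section{Analysis: the cost of augmentation}
\label{sec:augmentation}

For a set $S$ of vertices, let $d_B(S)$ be the number of edges of $B$
in $\bd S$, and define
\begin{equation*}
  \gamma(S)=
  \begin{cases}
    1/6 & \text{if $d_B(S)=3$,}\\
    1/3 & \text{otherwise.}
  \end{cases}
\end{equation*}
We use the following theorem of Lempel, Even and Cederbaum~\cite{LEC}.
If $st$ is an edge of a connected graph without cutvertices, then the
vertices have an \emph{$st$-numbering}: an ordering which starts with
$s$, ends with $t$, and gives every other vertex both an earlier and a
later neighbour.

\begin{lemma}\label{l:count}
  Fix $B$ and a partition $\PP$ of $V(G)$ with at least two parts. Let
  $\kappa$ be the number of components of the graph $(V(G),Z-r)$ after
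  each part is identified to a single vertex. Then, with the
  expectation taken over Phase~2,
  \begin{equation*}
    \EE(\kappa-1)\leq\sum_{S\in\PP}\gamma(S)-\frac13.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $K$ be obtained from $B$ by identifying each part to a vertex
  and deleting loops. By Proposition~\ref{p:2ec}, $K$ is
  2-edge-connected. If $r$ is not an edge of $K$, replace $r$ by an
  arbitrary edge of $K$; this cannot decrease $\kappa$. Write $r=st$,
  let $K_0$ be the block of $K$ containing $r$, and fix an
  $st$-numbering of $K_0$. In each other block, let $s'$ be the vertex
  closest to $K_0$, choose an edge $s't'$ of the block, and fix an
  $s't'$-numbering. The vertices of this block other than $s'$
  \emph{belong} to it, and all vertices of $K_0$ belong to $K_0$. Thus
  each vertex belongs to exactly one block.

  Consider the edges at a vertex $v$ in the block to which it belongs.
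  Such an edge is \emph{downward} or \emph{upward} at $v$ according to
  whether its other end is earlier or later than $v$. There are two
  exceptions: $r$ is neither, and each chosen edge $s't'$ is upward at
  $t'$. A vertex has degree at least two in every block containing it.
  Hence each vertex except $s$ has a downward edge, and each vertex
  except $t$ has an upward edge.

  List the blocks by increasing distance from $K_0$ in the block tree.
  Order $V(K)$ by listing, for each block in turn, the vertices
  belonging to it according to its numbering. This order starts with
  $s$, and downward edges lead to earlier vertices. The first vertex
  of any component not containing $s$ therefore has no downward edge
  in $Z$. If we reverse the list within each block, we obtain an order
  starting with $t$ in which upward edges lead to earlier vertices.
  Consequently,
  \begin{align*}
    2(\kappa-1)\leq{}&\size{\{v\neq s:\text{no downward edge at $v$ is in $Z$}\}}\\
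    &+\size{\{v\neq t:\text{no upward edge at $v$ is in $Z$}\}}.
  \end{align*}

  A given vertex lies in a given one of these two sets with
  probability at most $1/3$. A vertex of degree three is contained in
  only one block, so two of its edges have the same direction. By
  Observation~\ref{o:three}, one of these two is in $Z$, and the
  corresponding probability is zero. The expected contribution of a
  vertex $v$ to the right-hand side is thus at most $2\gamma(v)$. Each
  of $s$ and $t$ is excluded from one of the sets and contributes at
  most $2\gamma(v)-1/3$. Summing over the vertices proves the lemma.
\end{proof}

We will allow each part $1/18$ for every edge of $F$ leaving it. A
part left by four such edges and no link is allowed $2/9$, so it has a
deficit when $\gamma=1/3$ and a surplus when $\gamma=1/6$.
Admissibility makes the two cancel exactly.

\begin{lemma}\label{l:local}
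  Let $S\neq V(G)$ be a part of $\PP_\lambda$, and let
  $h(S)=\size{\bd S\cap F}$. With the expectation taken over Phase~1,
  \begin{equation*}
    \EE\,\gamma(S)\leq
    \begin{cases}
      h(S)/18 & \text{if $r\notin\bd S$,}\\
      h(S)/18+1/6 & \text{if $r\in\bd S$.}
    \end{cases}
  \end{equation*}
\end{lemma}
\begin{proof}
  The number $h(S)$ is even, and $r$ is the only link that can lie in
  $\bd S$. Also, $d_B(S)\geq2$ by Proposition~\ref{p:2ec}.

  Suppose that $r\notin\bd S$, so that $h(S)\geq4$. If $h(S)\geq6$,
  the bound follows from $\gamma(S)\leq1/3$. Let $h(S)=4$. By
  Lemma~\ref{l:cuts}, $\bd S$ is a ring cut or consists of the four
  edges adjacent to a link. In the former case, its two squares form a
  marked pair. By (A2) or (A1), respectively, $d_B(S)\leq3$. Since
  $\EE\,d_B(S)=8/3$, we have $d_B(S)=3$ with probability $2/3$, and
  \begin{equation*}
    \EE\,\gamma(S)=\frac23\cdot\frac16+\frac13\cdot\frac13=\frac4{18}.
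  \end{equation*}

  Suppose that $r\in\bd S$, so that $h(S)\geq2$. If $h(S)\geq4$, we
  again use $\gamma(S)\leq1/3$. If $h(S)=2$, then $d_B(S)$ is $2$ or
  $3$ and has expectation $7/3$. Hence
  \begin{equation*}
    \EE\,\gamma(S)=\frac13\cdot\frac16+\frac23\cdot\frac13
    =\frac2{18}+\frac16.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduced}]
  Let $\kappa_\lambda$ be the number of components of the spanning
  subgraph with edge set $(Z-r)\cup L_\lambda$, and let
  $H_\lambda=\{e\in F:w(e)>\lambda\}$. We may choose $W$ by the greedy
  algorithm for minimum spanning trees. It then has exactly
  $\kappa_\lambda-1$ edges in $H_\lambda$, and so
  \begin{equation*}
    w(W)=\int_0^\infty(\kappa_\lambda-1)\,d\lambda.
  \end{equation*}
  If $\PP_\lambda$ has one part, then $\kappa_\lambda=1$. Otherwise,
  apply Lemma~\ref{l:count} to $\PP_\lambda$. The link $r$ leaves at
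  most two parts, and each edge of $F$ between different parts lies in
  $H_\lambda$. By Lemma~\ref{l:local},
  \begin{equation*}
    \EE(\kappa_\lambda-1)\leq\sum_{S\in\PP_\lambda}\frac{h(S)}{18}
    +2\cdot\frac16-\frac13\leq\frac{\size{H_\lambda}}9.
  \end{equation*}
  Since $\int_0^\infty\size{H_\lambda}\,d\lambda=w(F)$, integration
  yields~\eqref{eq:goal}.
\end{proof}

\section{General square points}
\label{sec:general}

We now drop the assumption that the square graph is reduced.

\begin{proposition}\label{p:general}
  Every feasible square graph $G$ has an $r$-balanced random tour for
  each link $r$.
\end{proposition}
\begin{proof}
  We use induction on the number of squares. By
  Proposition~\ref{p:reduced}, we may assume that one of the following
  cases occurs. In each case, we assume that the earlier ones do not.

  \case{1}{Some cut $\bd S$ consists of two links $e$ and $f$.}%
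  Choose the notation so that $r=e$ or $r$ has both ends outside $S$.
  Let $G_1$ be the subgraph induced on $S$ with a new link $g_1$
  joining the ends of $e$ and $f$. Define $G_2$ and $g_2$ in the same
  way on $V(G)-S$. Every cut of $G_i$ has a side containing at most
  one end of $g_i$, and this side has the same value in $G$. Thus both
  graphs are feasible.

  Take a $g_1$-balanced random tour $T_1$ of $G_1$. Take a random tour
  $T_2$ of $G_2$ which is $g_2$-balanced if $r=e$, and $r$-balanced
  otherwise. Couple them so that $g_1$ has multiplicity one exactly
  when $g_2$ does. The multigraph $T_1-g_1$ is always connected, since
  $g_1$ is used at most once and a tour has no bridge.

  Combine $T_1-g_1$ with $T_2-g_2$, and give both $e$ and $f$ the
  multiplicity of $g_2$, except that if this multiplicity is zero, use
  $f$ twice. The result is an $r$-balanced random tour of $G$.\caseend

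  \case{2}{$G$ has at most two squares.}%
  We claim that $G$ has two Hamilton cycles which both contain $M$ and
  which partition $F$. If there is one square, then the links are its
  diagonals by feasibility, and the claim is clear. If there are two,
  then all four links join them, by Observation~\ref{o:four}. The two
  perfect matchings of a square induce two different partitions of the
  links into pairs. A choice of one matching in each square gives a
  Hamilton cycle whenever the two partitions differ. The matchings of
  the first square can be paired with those of the second so that this
  happens for both pairs, which proves the claim.

  Choose uniformly among these two cycles and the tour consisting of
  $F$ and two copies of $M-r$. This random tour is
  $r$-balanced.\caseend

  \case{3}{Some square $Q$ contains no edge of a ring cut.}%
  Delete one of the two perfect matchings of $Q$. By
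  Observation~\ref{o:four}, the remaining two edges of $Q$ are the
  middle edges of two disjoint paths of length three, which start and
  end with links and have their ends outside $Q$. Replace each path by
  a single link, obtaining a square graph $G'$.

  We show that $G'$ is feasible. Suppose that $\val(X)\leq1$ for a cut
  $\bd X$ of $G'$. Extend $X$ to a set $X'\subseteq V(G)$ by placing
  both inner vertices of each path on the same side as one of its
  ends. The links make the same contribution to $\val(X')$ as to
  $\val(X)$. Since $\val(X')\geq2$, we have $\val(X)=1$, and both
  deleted edges lie in $\bd{X'}$. If $\bd X$ were a single link, then
  $X$ would be a union of squares of odd total size, which is absurd.
  Hence $\bd X$ consists of two edges of one square. As it contains no
  link, $\size X$ is even, and the two edges are opposite. But then
  $\bd{X'}$ is a ring cut meeting $Q$, a contradiction.

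  Let $r'$ be the link of $G'$ which equals $r$ or replaces a path
  containing $r$. Take an $r'$-balanced random tour of $G'$, and give
  the edges of each path the multiplicity of its link. If $r$ lies on
  one of the paths and $r'$ is unused, use instead the other two edges
  of this path twice. We obtain a random tour of $G$ satisfying (B1),
  in which the two remaining edges of $Q$ have expected multiplicity
  $4/3$. Choosing the deleted matching by a fair coin makes the
  expected multiplicity of each edge of $Q$ equal to $2/3$.\caseend
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  If $x$ has no edge of value $1/2$, then it is a Hamilton cycle.
  Otherwise, consider the graph formed by the edges of positive value,
  and fix a partition of the $1/2$-edges into 4-cycles.

  Whenever a vertex lies on two of the 4-cycles, split it into
  vertices $v_1$ and $v_2$, one on each cycle, and join them by a new
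  edge of value $1$. All cuts still have value at least $2$. Indeed,
  suppose that $X$ contains $v_1$ but not $v_2$. If $X=\{v_1\}$, the
  value is $2$. Otherwise, removing $v_1$ from $X$ does not increase
  the value and yields a cut which does not separate $v_1$ from $v_2$.

  Next, replace each maximal path of edges of value $1$ by a single
  link. The result is a feasible square graph. Take an $r$-balanced
  random tour for any link $r$, and add two copies of $r$ whenever it
  is unused. Every link is now always used, with expected multiplicity
  $4/3$, and every edge of a square has expected multiplicity at most
  $2/3$. Restoring the paths and contracting the new edges gives the
  required random tour.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S. Boyd and R. Carr, Finding low cost TSP and 2-matching
  solutions using certain half-integer subtour vertices,
  \emph{Discrete Optim.} 8 (2011), 525--539.

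\bibitem{BL} S. Boyd and P. Legault, Toward a 6/5 bound for the
  minimum cost 2-edge connected spanning subgraph, \emph{SIAM
    J. Discrete Math.} 31 (2017); arXiv:1512.08070.

\bibitem{BS} S. Boyd and A. Seb\H{o}, The salesman's improved tours
  for fundamental classes, \emph{Math. Program.} 186 (2021);
  arXiv:1705.02385.

\bibitem{Edm} J. Edmonds, Maximum matching and a polyhedron with
  0,1-vertices, \emph{J. Res. Nat. Bur. Standards} 69B (1965),
  125--130.

\bibitem{FKK} D. G. Ferguson, T. Kaiser and D. Kr\'{a}l', The
  fractional chromatic number of triangle-free subcubic graphs,
  \emph{European J. Combin.} 35 (2014), 184--220.

\bibitem{HN} A. Haddadan and A. Newman, Towards improving Christofides
  algorithm on fundamental classes by gluing convex combinations of
  tours, arXiv:1907.02120.

\bibitem{JKW} B. Jin, N. Klein and D. P. Williamson, A
  4/3-approximation algorithm for half-integral cycle cut instances of
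  the TSP, in: \emph{Proc. IPCO 2023}.

\bibitem{KKO} A. R. Karlin, N. Klein and S. Oveis Gharan, A (slightly)
  improved bound on the integrality gap of the subtour LP for TSP, in:
  \emph{Proc. FOCS 2022}, 832--843.

\bibitem{KT} N. Klein and M. Taziki, Dual charging for half-integral
  TSP, in: \emph{Proc. APPROX 2025}.

\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, An algorithm for
  planarity testing of graphs, in: \emph{Theory of Graphs (Rome,
    1966)}, Gordon and Breach, 1967, 215--232.

\bibitem{MS} T. M\"{o}mke and O. Svensson, Removing and adding edges
  for the traveling salesman problem, \emph{J. ACM} 63 (2016),
  Article 2.

\bibitem{SWZ} F. Schalekamp, D. P. Williamson and A. van Zuylen,
  2-matchings, the traveling salesman problem, and the subtour LP: a
  proof of the Boyd--Carr conjecture, \emph{Math. Oper. Res.} 39
  (2014), 403--417.

\bibitem{Wol} L. A. Wolsey, Heuristic analysis, linear programming and
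  branch and bound, \emph{Math. Programming Stud.} 13 (1980),
  121--134.

\end{thebibliography}

\end{document}
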